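\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[An elementary count of one sided geodesics]{An elementary count of one sided simple closed geodesics on thrice punctured projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magee showed that a hyperbolic projective plane with three cusps carries asymptotically $cL^{\beta}$ one sided simple closed geodesics of length at most $L$, where $\beta$ is a universal constant that is not an integer. We give a short proof based on monotonicity and a maximum principle. It uses no spectral theory and no renewal theorem, and it yields $2<\beta<3$ without numerical computation.
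\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the surface obtained by deleting three points from $P^{2}(\R)$, and let $J$ be a complete hyperbolic structure of finite area on $\Sigma$. The length of an isotopy class of curves means the length of its closed geodesic. For orientable surfaces, the growth of simple closed geodesics was determined by Mirzakhani \cite{MIRZ}, after McShane and Rivin \cite{MR} had treated the once punctured torus.

\begin{thm}[Mirzakhani]
On an orientable hyperbolic surface of finite area, with genus $g$ and $n$ cusps, $(g,n)\neq(0,3)$, the number of simple closed geodesics of length at most $L$ is asymptotic to a positive multiple of $L^{6g-6+2n}$.
\end{thm}

A simple closed curve is \emph{one sided} when its regular neighborhood is a M\"{o}bius band. Write $n_{J}^{(1)}(L)$ for the number of isotopy classes of such curves in $\Sigma$ whose length is at most $L$. Our purpose is to give a simple proof of the main theorem of \cite{MAGEE}.

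\begin{thm}[Magee]\label{thm:main}
There is a number $\beta$ with $2<\beta<3$ such that every finite area hyperbolic structure $J$ on $\Sigma$ satisfies
\[
n_{J}^{(1)}(L)=c_{J}L^{\beta}+o(L^{\beta}),\qquad L\to\infty,
\]
with a constant $c_{J}>0$.
\end{thm}

The exponent comes from Baragar's study \cite{BAR1,BAR2} of the integer solutions to
\[
x^{2}+y^{2}+z^{2}+w^{2}=xyzw,
\]
and his computations place it between $2.430$ and $2.477$. Huang and Norbury \cite{HN} found that this equation governs the lengths of one sided curves in $\Sigma$, which leads to $n_{J}^{(1)}(L)=L^{\beta+o(1)}$. Gamburd, Magee and Ronan \cite{GMR} then proved an asymptotic formula for the integer solutions. Their proof combines uniform contraction estimates for a projective action, the spectral theory of a family of transfer operators, and the renewal method of Lalley \cite{LALLEY}.

The only earlier proof of Theorem \ref{thm:main} that we know is Magee's. It establishes an infinite descent outside a compact set, analyzes the topology of the curve complex, and then adapts the whole argument of \cite{GMR}. That $\beta$ is not an integer is read off from Baragar's numerical bounds.

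The proof below uses no result from \cite{BAR1,BAR2,GMR,MAGEE}. Apart from textbook facts, it quotes only Scharlemann's description of the one sided curves and a trace identity of Huang and Norbury. Both are also starting points of \cite{MAGEE}, and neither concerns counting. Three observations make the proof short.
\begin{enumerate}
\item In suitable coordinates, the lengths are trapped between two orbits of a semigroup of nonnegative matrices. Monotonicity then does the work of all contraction and distortion estimates.
\item Two identities between rational functions give $2<\beta<3$.
\item A single accelerated move can carry any small vector close to any prescribed, much larger, multiple of $(1,1,2)$. Together with a maximum principle, this forces the normalized linear count to converge.
\end{enumerate}

Several ideas are borrowed. Linearizing by logarithms goes back to Zagier \cite{ZAGIER} and Baragar \cite{BAR1}. The accelerated moves, the operator $\cL$ and the renewal equation are those of \cite{GMR} in other coordinates, and Theorem \ref{thm:linear} is a version of the linear count proved there. The construction of $h$ in Proposition \ref{prop:h} follows a standard pattern of thermodynamic formalism (cf.\ \cite{MU}). Section \ref{sec:count} uses Doeblin's minorization idea \cite{DOEBLIN}, in the spirit of the elementary approach to renewal theory in \cite{EFP}. For the growth of simple geodesics on other nonorientable surfaces we refer to Gendulphe \cite{GEND}.

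\section{The curve complex and the Markoff moves}

Call two isotopy classes of one sided simple closed curves in $\Sigma$ \emph{adjacent} if they are distinct and have representatives that cross exactly once. This defines a graph $Y$. Fix $J$, let $\ell_{\alpha}$ be the length of the vertex $\alpha$, and call $\sqrt{2\sinh(\ell_{\alpha}/2)}$ the \emph{value} of $\alpha$. Here are the two results that we quote.

\begin{thm}[{Scharlemann \cite[Theorem 3.1]{SCH}}]\label{thm:sch}
Starting from the boundary of a tetrahedron, repeatedly insert a new vertex in each triangular face and join it to the three corners of that face. Then $Y$ is isomorphic to the union of the resulting graphs.
\end{thm}

\begin{thm}[{Huang--Norbury \cite[Section 2.1]{HN}}]\label{thm:hn}
Suppose that three pairwise adjacent vertices have values $x,y,z$, and that two distinct vertices adjacent to all three have values $w,w'$. Then\footnote{In \cite{HN} these relations are written in terms of the squares $a,b,c,d,d'$ of the values, as $d+d'+2a+2b+2c=abc$ and $dd'=(a+b+c)^{2}$.}
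\begin{equation}\label{eq:flip}
w+w'=xyz,\qquad ww'=x^{2}+y^{2}+z^{2}.
\end{equation}
\end{thm}

By a \emph{triangle} we mean a face occurring at some stage in Theorem \ref{thm:sch}. Its \emph{center} is the vertex inserted in it, and its \emph{children} are the three faces into which it is cut. The triangles form four rooted ternary trees, and passing to the center is a bijection from the triangles onto all but four vertices of $Y$.

Order the corners of the four roots in any way. If $\Delta=(\alpha_{1},\alpha_{2},\alpha_{3})$ has center $\delta$, name and order its children by
\[
P\Delta=(\delta,\alpha_{2},\alpha_{3}),\qquad Q\Delta=(\delta,\alpha_{1},\alpha_{3}),\qquad R\Delta=(\delta,\alpha_{1},\alpha_{2}).
\]
A \emph{word} is a finite, possibly empty, string in $P,Q,R$, whose rightmost letter acts first. The \emph{opposite vertex} of a child is the corner of the parent that it omits, and that of a root is the remaining vertex of the tetrahedron. Given a triangle, we write $x,y,z$ for the values of its corners in order, $w$ for the value of its center, and $w'$ for that of its opposite vertex. They satisfy (\ref{eq:flip}).

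Call a triangle \emph{outgoing} if $w\geq w'$ and $x\geq\max(y,z)$. We adapt this term, and the first part of the next lemma, from \cite[Section 3]{MAGEE}.

\begin{lem}\label{lem:out}
Every triangle has $xy,xz,yz>2$. If $w\geq w'$ then all three children are outgoing. Only finitely many triangles are not outgoing.
\end{lem}

\begin{proof}
By (\ref{eq:flip}), $xyzw=x^{2}+y^{2}+z^{2}+w^{2}>2zw$. So $xy>2$, and likewise for the other pairs.

If $w\geq w'$ then $w\geq xyz/2>\max(x,y,z)$, so the first corner of each child has the largest value. The opposite vertex of $P\Delta$ has value $x$, and its center has value
\[
wyz-x\geq x\left(\tfrac{1}{2}(yz)^{2}-1\right)>x.
\]
The same computation applies to $Q\Delta$ and $R\Delta$.

It follows that the set $\mathcal{B}$ of triangles with $w<w'$ is closed under taking parents. By induction on depth, the corners, opposite vertex and center of a member of $\mathcal{B}$ are no longer than the longest vertex of the initial tetrahedron. A hyperbolic surface of finite area has finitely many closed geodesics of bounded length, and distinct triangles have distinct centers, so $\mathcal{B}$ is finite. A triangle that is not outgoing is a root or a child of a member of $\mathcal{B}$.
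\end{proof}

We now linearize. Vectors are compared coordinatewise, $\one=(1,1,1)$, and $|p|=a+b+c$ for $p=(a,b,c)$. Let words act on the cone
\[
\cC:=\{(a,b,c)\in\R^{3}\::\:0<a\leq\min(b,c)\}
\]
through the order preserving linear maps
\[
Pp=(a,a+b,a+c),\quad Qp=(b,a+b,b+c),\quad Rp=(c,a+c,b+c).
\]
To an outgoing triangle attach the two vectors
\[
u(\Delta):=\left(\log\frac{yz}{2},\log\frac{xz}{2},\log\frac{xy}{2}\right),\qquad u^{+}(\Delta):=u(\Delta)+(\log2)\one.
\]
They lie in $\cC$ by Lemma \ref{lem:out} and the condition $x\geq\max(y,z)$.

\begin{lem}\label{lem:compare}
Let $\Delta$ be outgoing. Its center has length $2|u(\Delta)|+O(1)$, with an absolute implied constant, and every word $g$ satisfies
\begin{equation}\label{eq:sandwich}
g\,u(\Delta)\leq u(g\Delta)\leq u^{+}(g\Delta)\leq g\,u^{+}(\Delta).
\end{equation}
\end{lem}

\begin{proof}
We have $1<xyz/2\leq w\leq xyz$. The length $\ell$ of the center obeys $w^{2}\leq e^{\ell/2}\leq w^{2}+1$, so $\ell=4\log(xyz)+O(1)=2|u(\Delta)|+O(1)$. Moreover
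\[
\frac{wz}{2}\geq\frac{yz}{2}\cdot\frac{xz}{2},\qquad wz\leq yz\cdot xz,
\]
and similarly for $wy$ and $wx$. Taking logarithms gives (\ref{eq:sandwich}) when $g$ is one letter. The general case follows by induction, since the children are again outgoing.
\end{proof}

\section{Dynamics of the linear moves}

Each of $P,Q,R$ increases $|p|$ by at least $2a$, and none decreases the first coordinate. Hence
\begin{equation}\label{eq:growth}
|gp|\geq2ka\qquad\text{if $p\in\cC$ and $g$ has at least $k$ letters.}
\end{equation}
Following \cite{GMR}, we group letters into the \emph{accelerated moves}
\[
\cM:=\{QP^{n},\,RP^{n}\::\:n\geq0\}.
\]
Put $v:=(1,1,2)$. Since $P^{n}p=(a,b+na,c+na)$, we have
\begin{equation}\label{eq:jump}
QP^{n}p=Qp+na\,v,\qquad RP^{n}p=Rp+na\,v.
\end{equation}
In particular
\begin{equation}\label{eq:size}
4(n+1)a\leq|Mp|\leq4(n+1)|p|\qquad\text{for }M=QP^{n},\,RP^{n}.
\end{equation}
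The cone $\cC$ is the increasing union of the cones
\[
K_{\kappa}:=\{p\in\cC\::\:|b-c|\leq\kappa a,\ \max(b,c)\leq(\kappa+2)a\},\qquad\kappa\geq1.
\]
Each contains $\one$ and $v$, and on each the three coordinates are comparable to $|p|$. When we work in $K_{\kappa}$, the constants implied by $\ll$ and $\asymp$ may depend on $\kappa$.

\begin{lem}\label{lem:cone}
Every $M\in\cM$ maps $K_{\kappa}$ into itself.
\end{lem}

\begin{proof}
By the symmetry between $b$ and $c$ we may take $M=QP^{n}$. Then $Mp=(a',a'+a,2a'+c-b)$ with $a'=b+na\geq a$. The last two coordinates are at most $(\kappa+2)a'$, and they differ by at most $(a'-a)+\kappa a\leq\kappa a'$.
\end{proof}

A \emph{weight of degree $s$} is a function $\varphi:\cC\to(0,\infty)$ that is nonincreasing for the coordinatewise order and satisfies $\varphi(tp)=t^{-s}\varphi(p)$ for $t>0$. Because $a\one\leq p\leq|p|\one$, every weight obeys
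\begin{equation}\label{eq:weight}
\varphi(\one)|p|^{-s}\leq\varphi(p)\leq\varphi(\one)a^{-s}.
\end{equation}
For nonnegative functions on $\cC$ define
\[
\cL\varphi(p):=\sum_{M\in\cM}\varphi(Mp).
\]
By (\ref{eq:size}), (\ref{eq:weight}) and Lemma \ref{lem:cone}, the series converges when $\varphi$ is a weight of degree $s>1$. Its sum is then another weight of degree $s$.

\begin{prop}\label{prop:h}
There exist $\beta\in(2,3)$ and a weight $h$ of degree $\beta$ such that $\cL h=h$.
\end{prop}

\begin{proof}
For $s>1$ consider the weights $Z_{k}:=\cL^{k}(|\cdot|^{-s})$, and put $z_{k}:=Z_{k}(\one)$. On $K_{1}$ we have $|p|\leq7a$, so (\ref{eq:weight}) gives $z_{k}|p|^{-s}\leq Z_{k}(p)\leq7^{s}z_{k}|p|^{-s}$ there. Applying $\cL^{l}$ and evaluating at $\one$ yields
\[
z_{k}z_{l}\leq z_{k+l}\leq7^{s}z_{k}z_{l}.
\]
By Fekete's lemma, $\lambda(s):=\lim_{k}z_{k}^{1/k}$ exists in $(0,\infty)$ and
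\begin{equation}\label{eq:fekete}
7^{-s}\lambda(s)^{k}\leq z_{k}\leq\lambda(s)^{k}.
\end{equation}
H\"{o}lder's inequality shows that $\log z_{k}$ is convex in $s$. Thus $\log\lambda$ is convex, and therefore continuous, on $(1,\infty)$.

We claim that $\lambda(2)>1>\lambda(3)$. Consider the weights
\[
\varphi_{2}(p):=\frac{1}{ab}+\frac{1}{bc}+\frac{1}{ca},\qquad\varphi_{3}(p):=\frac{1}{abc},
\]
and set $e_{s}(p):=\varphi_{s}(Pp)+\varphi_{s}(Qp)+\varphi_{s}(Rp)-\varphi_{s}(p)$. With $\Pi:=(a+b)(b+c)(c+a)$ we have
\[
e_{2}(p)=\frac{2|p|}{\Pi},\qquad e_{3}(p)=-\frac{2}{\Pi}.
\]
The first formula follows from $\frac{1}{a(a+b)}+\frac{1}{b(a+b)}=\frac{1}{ab}$, and the second from $ab(a+b)+bc(b+c)+ca(c+a)=\Pi-2abc$. As $\varphi_{s}(P^{n}p)\to0$, telescoping gives
\[
\cL\varphi_{s}(p)=\varphi_{s}(p)+\sum_{n\geq0}e_{s}(P^{n}p),\qquad s=2,3.
\]
All terms of the last sum have the same sign, and $|e_{s}(p)|\asymp\varphi_{s}(p)\asymp|p|^{-s}$ on $K_{1}$. So for some $\eta\in(0,1)$ we have $\cL\varphi_{2}\geq(1+\eta)\varphi_{2}$ and $\cL\varphi_{3}\leq(1-\eta)\varphi_{3}$ on $K_{1}$. Since $z_{k}\asymp\cL^{k}\varphi_{s}(\one)$, iterating proves the claim.

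Now fix $s=\beta\in(2,3)$ with $\lambda(\beta)=1$. By (\ref{eq:weight}) and (\ref{eq:fekete}), $h_{0}:=\liminf_{k}Z_{k}$ is a weight of degree $\beta$. Fatou's lemma gives $\cL h_{0}\leq h_{0}$, so $\cL^{k}h_{0}$ decreases to a function $h$, and $\cL h=h$ by dominated convergence. Finally, (\ref{eq:weight}) gives $\cL^{k}h_{0}\geq h_{0}(\one)Z_{k}$. Hence $h\geq h_{0}(\one)h_{0}>0$, and $h$ is a weight.
\end{proof}

We keep this $\beta$ and $h$ from now on. Neither depends on $J$.

\section{The linear count}\label{sec:count}

For $p\in\cC$ let $N(p)$ be the number of words $g$ with $|gp|\leq1$. It is finite by (\ref{eq:growth}), and it is nonincreasing in $p$. The goal of this section is the following.

\begin{thm}\label{thm:linear}
There is $\gamma>0$ such that $N(p/L)\sim\gamma\,h(p)L^{\beta}$ as $L\to\infty$, for every $p\in\cC$.
\end{thm}

A word is either a power of $P$ or is uniquely of the form $gM$ with $M\in\cM$. This gives the renewal equation
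\begin{equation}\label{eq:renewal}
N=E+\cL N,\qquad E(p):=\#\{n\geq0\::\:|p|+2na\leq1\}.
\end{equation}
Put $f:=N/h$. Fix a cone $K=K_{\kappa}$, and let $D_{r}:=\{p\in K:|p|\leq r\}$. For $p\in D_{r}$, call $M\in\cM$ an \emph{exit} if $|Mp|>r$, and let
\[
H_{r}(p):=\sum_{M\text{ exit}}h(Mp),\qquad\pi_{r,p}(M):=\frac{h(Mp)}{H_{r}(p)}.
\]
Thus $\pi_{r,p}$ is a probability measure on the exits. For $M=QP^{n},RP^{n}$ we have $|Mp|\asymp(n+1)|p|$ and $h(Mp)\asymp|Mp|^{-\beta}$. Summing the tail of $\sum n^{-\beta}$, and reading off $E$ from its definition, we get
\begin{equation}\label{eq:exit}
H_{r}(p)\asymp\frac{r^{1-\beta}}{|p|}\quad\text{on }D_{r},\qquad E(p)\asymp\frac{1}{|p|}\quad\text{on }D_{1}.
\end{equation}
We study $f$ through
\[
F_{r}(p):=\frac{E(p)}{H_{r}(p)}+\sum_{M\text{ exit}}\pi_{r,p}(M)f(Mp).
\]

\begin{lem}[Maximum principle]\label{lem:max}
On $D_{r}$ we have $\inf_{D_{r}}F_{r}\leq f\leq\sup_{D_{r}}F_{r}$.
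\end{lem}

\begin{proof}
By (\ref{eq:renewal}) and $\cL h=h$,
\[
f(p)=\frac{H_{r}(p)F_{r}(p)+\sum_{Mp\in D_{r}}h(Mp)f(Mp)}{H_{r}(p)+\sum_{Mp\in D_{r}}h(Mp)}.
\]
So $f(p)$ is a weighted average of $F_{r}(p)$ and the numbers $f(Mp)$ with $Mp\in D_{r}$. The lemma follows by induction on the integer $N(p/r)$, which drops when $p$ is replaced by $Mp$.
\end{proof}

The next lemma says that all the measures $\pi_{r,p}$, $p\in D_{r}$, give definite mass to one small box. For $\theta\in(0,1)$ and $t>0$ let
\[
B_{t}:=\{q\in\cC\::\:tv\leq q\leq(1+\theta)tv\}.
\]

\begin{lem}\label{lem:box}
There is $\rho=\rho(\kappa,\theta)>0$ with the following property. If $t>0$, $r=\theta t/3$ and $p\in D_{r}$, then the exits $M$ with $Mp\in B_{t}$ have $\pi_{r,p}$-measure at least $\rho$.
\end{lem}

\begin{proof}
Since $0\leq Qp\leq rv$, formula (\ref{eq:jump}) shows that $QP^{n}p\in B_{t}$ whenever $t\leq na\leq t+2r$. At least $2r/a-1\geq r/|p|$ integers $n$ satisfy this. Each gives an exit, because $|tv|>r$, and each has $h(QP^{n}p)\geq h(2tv)\gg(\theta/r)^{\beta}$. Together they contribute $\gg\theta^{\beta}r^{1-\beta}/|p|$ to $H_{r}(p)$. Now use (\ref{eq:exit}).
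\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
As $f$ vanishes on $K-D_{1}$, we have $F_{1}=E/H_{1}\asymp1$ by (\ref{eq:exit}). Lemma \ref{lem:max} gives $f\asymp1$ on $D_{1}$. Hence $f$ is bounded on $K$, and the monotone limits
\[
I:=\lim_{r\to0}\inf_{D_{r}}f,\qquad S:=\lim_{r\to0}\sup_{D_{r}}f
\]
satisfy $0<I\leq S<\infty$. It suffices to prove $I=S$. Indeed, the common value $\gamma$ cannot depend on $\kappa$ because the cones are nested, and $N(p/L)=f(p/L)h(p)L^{\beta}$.

Let $r\to0$. By (\ref{eq:exit}), uniformly for $p\in D_{r}$,
\[
\frac{E(p)}{H_{r}(p)}\ll r^{\beta-1},\qquad\pi_{r,p}\{M:|Mp|>\sqrt{r}\}=\frac{H_{\sqrt{r}}(p)}{H_{r}(p)}\ll r^{(\beta-1)/2}.
\]
So $F_{r}(p)$ is, up to $o(1)$, the $\pi_{r,p}$-average of the bounded quantity $f(Mp)$, and
\begin{equation}\label{eq:typical}
I-o(1)\leq f(Mp)\leq S+o(1)\quad\text{outside a set of measure }o(1).
\end{equation}

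Suppose that $I<S$. Choose $m\in(I,S)$, and then $\theta\in(0,1)$ so small that the numbers $m_{\pm}:=(1+\theta)^{\pm\beta}m$ also lie in $(I,S)$. Since $N$ is nonincreasing and $h$ is a weight,
\begin{equation}\label{eq:corners}
(1+\theta)^{-\beta}f((1+\theta)tv)\leq f\leq(1+\theta)^{\beta}f(tv)\qquad\text{on }B_{t}.
\end{equation}

Assume first that $f(tv)\geq m$ for arbitrarily small $t$. By (\ref{eq:corners}), $f\geq m_{-}$ on $B_{t}$ along a sequence $t\to0$. Take $r=\theta t/3$. Lemmas \ref{lem:max} and \ref{lem:box}, with (\ref{eq:typical}), give
\[
I\geq\inf_{D_{r}}f\geq\inf_{D_{r}}F_{r}\geq I+\rho\,(m_{-}-I)-o(1),
\]
which is absurd. Otherwise $f(tv)<m$ for all small $t$. Then $f\leq m_{+}$ on $B_{t}$, and in the same way
\[
S\leq\sup_{D_{r}}f\leq\sup_{D_{r}}F_{r}\leq S-\rho\,(S-m_{+})+o(1),
\]
which is again absurd. Therefore $I=S$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

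Rescale $h$ so that $\gamma=1$. For an outgoing triangle $\Delta$, let $n(\Delta,L)$ be the number of words $g$ with $|u(g\Delta)|\leq L$. Write $\overline{c}(\Delta)$ and $\underline{c}(\Delta)$ for the upper and lower limits of $L^{-\beta}n(\Delta,L)$ as $L\to\infty$. We show that they agree, and then return to curves.

\textbf{Step 1.} Write $u=u(\Delta)$ and $u^{+}=u^{+}(\Delta)$. By (\ref{eq:sandwich}),
\[
N(u^{+}/L)\leq n(\Delta,L)\leq N(u/L),
\]
so Theorem \ref{thm:linear} gives
\begin{equation}\label{eq:bounds}
0<h(u^{+})\leq\underline{c}(\Delta)\leq\overline{c}(\Delta)\leq h(u).
\end{equation}
If $a$ is the first coordinate of $u$, then $u^{+}\leq(1+1/a)u$. Hence the gap $d(\Delta):=\overline{c}(\Delta)-\underline{c}(\Delta)$ satisfies
\begin{equation}\label{eq:gap}
d(\Delta)\leq\left(1-(1+1/a)^{-\beta}\right)h(u)\leq\frac{\beta\,h(u)}{a}.
\end{equation}

\textbf{Step 2.} The count $n(\Delta,L)$ differs by at most $1$ from the sum of the counts for the three children, so $d(\Delta)\leq d(P\Delta)+d(Q\Delta)+d(R\Delta)$. Apply this successively to $\Delta,P\Delta,P^{2}\Delta,\ldots$. By (\ref{eq:bounds}) and (\ref{eq:sandwich}), the remainder $d(P^{n}\Delta)$ is at most $h(P^{n}u)=\cL h(P^{n}u)$. This is a tail of the convergent series $\cL h(u)$, so it tends to $0$. We obtain
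\[
d(\Delta)\leq\sum_{M\in\cM}d(M\Delta),\qquad\text{and hence}\qquad d(\Delta)\leq\sum_{g\in\cM^{k}}d(g\Delta)
\]
for every $k\geq1$, where $\cM^{k}$ is the set of words made of $k$ accelerated moves.

Choose $\kappa$ with $u\in K_{\kappa}$. For $g\in\cM^{k}$, Lemma \ref{lem:cone} and (\ref{eq:growth}) show that the first coordinate of $gu$ is $\gg k$, with a constant depending only on $\Delta$. Since $u(g\Delta)\geq gu$, the bound (\ref{eq:gap}) for $g\Delta$ yields $d(g\Delta)\ll h(gu)/k$. Therefore
\[
d(\Delta)\ll\frac{\cL^{k}h(u)}{k}=\frac{h(u)}{k}.
\]
Letting $k\to\infty$ gives $d(\Delta)=0$. By (\ref{eq:bounds}), $n(\Delta,L)\sim c(\Delta)L^{\beta}$ with $c(\Delta)>0$.

\textbf{Step 3.} By Lemma \ref{lem:out}, the outgoing triangles make up finitely many disjoint full subtrees, with roots $\Delta_{1},\ldots,\Delta_{j}$ where $j\geq1$. Their centers list all but finitely many one sided curves, each exactly once. By the length estimate in Lemma \ref{lem:compare}, there is a constant $C$ such that
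\[
\sum_{i=1}^{j}n(\Delta_{i},L/2-C)\leq n_{J}^{(1)}(L)\leq\sum_{i=1}^{j}n(\Delta_{i},L/2+C)+O_{J}(1).
\]
Theorem \ref{thm:main} follows, with $c_{J}=2^{-\beta}\sum_{i}c(\Delta_{i})>0$. \qed

\end{document}
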